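\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ee}{\varepsilon}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RSet}{\mathtt{R}}

\title{Apples and Oranges at Once:\\
A Short Proof of the Query Bounds for Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchbinder, Feldman and Schwartz showed how to trade value queries for independence queries in a $(1-1/e-\ee)$-approximation algorithm for maximizing a monotone submodular function over a matroid. We give a short proof of their theorem through one algorithm that attains both ends of the tradeoff. On a matroid with $n$ elements and rank $k$, it makes $O(n\ee^{-5}\ln^2(n/\ee))$ value queries and $O((n+k^2)/\ee)$ independence queries.

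The algorithm is the thresholded continuous greedy of Badanidiyuru and Vondr\'ak with two changes. Marginals are sampled on top of a small random subset of the elements already chosen, and every estimate receives a bonus that covers its error. The bonuses telescope in expectation, so no preprocessing phase is needed. The only tools used are a Chernoff bound and swap rounding.
\end{abstract}

\section{Introduction}

Maximizing a monotone submodular function subject to a matroid constraint is a basic problem of combinatorial optimization. The continuous greedy algorithm of Calinescu et al.~\cite{CCPV11} approximates it within $1-1/e$, and no better ratio is possible with polynomially many queries~\cite{NW78}. Much later work asks how cheaply this ratio can be approached.

An algorithm sees the objective $f$ through a \emph{value oracle}, which returns $f(S)$ for a given set $S$. It sees the matroid through an \emph{independence oracle}, which tells whether $S$ is independent. The two oracles may differ greatly in cost, so their queries are counted separately. Let $n$ be the size of the ground set and $k$ the rank. Badanidiyuru and Vondr\'ak~\cite{BV14} obtained the ratio $1-1/e-\ee$ with $\tilde O_\ee(nk)$ value queries and $\tilde O_\ee(n+k^2)$ independence queries.\footnote{The notation $\tilde O_\ee$ suppresses factors polynomial in $\ln n$ and $1/\ee$.} Buchbinder, Feldman and Schwartz~\cite{BFS17} then showed that the first number can be lowered at the expense of the second.

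\subsection{Our Results}

We give a new proof of the main theorem of~\cite{BFS17}. The approximation guarantee is in expectation, which is the sense in which it is proved there. The query bounds hold in every execution.

\begin{theorem}[{\cite[Theorem~1.1]{BFS17}}] \label{th:tradeoff}
Let $f\colon 2^\NN\to\mathbb{R}_{\ge0}$ be monotone and submodular, and let $\MM=(\NN,\II)$ be a matroid of rank $k$ on $n$ elements. For every $\ee>0$ and $\lambda\in[1,k]$, a randomized algorithm finds a set $S\in\II$ such that:
\begin{enumerate}
\item $\E[f(S)]\ge(1-1/e-\ee)\cdot\max\{f(A):A\in\II\}$.
\item The number of value queries is $O\big(k\lambda+\frac{kn}{\lambda\ee^5}\ln^2(\frac n\ee)\big)$.
\item The number of independence queries is $O\big(\frac{k^2}{\ee}+\frac{\lambda n}{\ee^2}\ln(\frac n\ee)\big)$.
\end{enumerate}
\end{theorem}

It turns out to be easier to prove a stronger statement, in which $\lambda$ does not appear.

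\begin{theorem} \label{th:main}
The guarantee in item~1 of Theorem~\ref{th:tradeoff} can be achieved with $O\big(\frac{n}{\ee^5}\ln^2(\frac n\ee)\big)$ value queries and $O\big(\frac{n+k^2}{\ee}\big)$ independence queries.
\end{theorem}

Theorem~\ref{th:main} implies item~2 because $\lambda\le k$, and item~3 because $\lambda\ge1$.

The proof in~\cite{BFS17} has two phases. The first runs a lazy version of the residual random greedy algorithm of~\cite{BFNS14} until all independent sets have small total marginal value. It needs a separate algorithm to estimate the optimum, a bound on a random stopping time, and a coupling that tracks how much of the optimum survives contraction. The second phase invokes~\cite{BV14} on the contracted instance. Our proof has no counterpart of the first phase. It also analyzes the continuous greedy from scratch, and takes no lemma about it from either paper.

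\subsection{Additional Related Work}

The closest result is due to Terao~\cite{T26}, who achieves the ratio $1-1/e-\ee$ with $\tilde O_\ee(n)$ queries of both kinds. Thus, it was already known that the tradeoff can be avoided up to factors polynomial in $\ln n$ and $1/\ee$, and for large $k$ that independence bound is better than ours. Terao's algorithm is a local search with protected elements. It runs on a matroid with $\lceil1/\ee\rceil$ copies of each element and is guided by the potential function of Buchbinder and Feldman~\cite{BF24}. It has $\Theta(\ee^{-3})$ phases, and a direct count from its parameters gives $O(n\ee^{-8}\ln^2(n/\ee))$ value queries, which does not yield item~2 of Theorem~\ref{th:tradeoff} for $\lambda=k$. Our proof needs neither the auxiliary matroid and potential nor an analysis of deleted elements, but it does use rounding.

Earlier, Kobayashi and Terao~\cite{KT24} accelerated the rounding step of~\cite{BFS17}. Buchbinder and Feldman~\cite{BF24,BF25} reduced the dependence of the number of value queries on $n$ and $k$, at a cost exponential in $1/\ee$. The preprocessing approach of~\cite{BFS17} was developed further by Ene and Nguyen~\cite{EN19}, and by Kulik et al.~\cite{KOSS26}, who simplified its analysis using martingales.

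We borrow several ideas. The rounds and decreasing thresholds of our algorithm are those of~\cite{BV14}. Bounding the sampling error of an element by its marginal with respect to a fixed set comes from~\cite{BFS17}. Terao~\cite{T26} estimates the marginals of the local search potential without any preprocessing, and this prompted us to seek the same for continuous greedy. Our auxiliary set $T$ resembles one of the parts built by the Split algorithm of~\cite{BF25}, and tossing a coin after each greedy choice is familiar from the analysis of Sample Greedy~\cite{FHK17}. Finally, adding an error bound to an estimate is the optimism principle of bandit algorithms~\cite{ACF02}.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} fixes notation and states the two standard tools. Section~\ref{sec:matroid} proves Theorem~\ref{th:main}. Appendix~\ref{app:rounding} recalls the proof of swap rounding.

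\section{Preliminaries} \label{sec:prelim}

We write $A+u$ for $A\cup\{u\}$, $A-u$ for $A\setminus\{u\}$, and $f(u\mid A)$ for $f(A+u)-f(A)$. Since $f$ is monotone and submodular, $f(u\mid A)\ge f(u\mid A')\ge0$ for every element $u$ and all sets $A\subseteq A'$. By monotonicity, some optimal solution $OPT$ is a base. We delete all loops using $n$ independence queries, after which
\[
	W=\max_{u\in\NN}f(\{u\})\le f(OPT)\enspace.
\]
Every marginal of $f$ lies in $[0,W]$.

For $x\in[0,1]^\NN$, the random set $\RSet(x)$ contains each element $u$ independently with probability $x_u$. The \emph{multilinear extension} of $f$ is $F(x)=\E[f(\RSet(x))]$. It is affine in each coordinate, with $\partial_uF(x)=\E[f(u\mid\RSet(x)-u)]$. We use the following two known lemmata.

\begin{lemma}[Chernoff bound, see {\cite[Theorem~1.1]{DP09}}] \label{le:chernoff}
Let $\bar Y$ be the average of $m$ independent random variables with values in $[0,1]$, and let $\mu=\E[\bar Y]$. Then $\Pr[|\bar Y-\mu|>\delta\mu]\le2e^{-m\mu\delta^2/3}$ for every $\delta\in(0,1)$.
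\end{lemma}

\begin{lemma}[Swap rounding~\cite{CVZ10}] \label{le:rounding}
Given bases $B_1,\dots,B_\ell$ of $\MM$, one can find a random base $S$ with $\E[f(S)]\ge F\big(\frac1\ell\sum_{t=1}^\ell\one_{B_t}\big)$ using $O(k^2\ell)$ independence queries and no value queries.
\end{lemma}

\section{General Matroid Constraint} \label{sec:matroid}

\subsection{Intuition and Techniques}

Continuous greedy works in $1/\delta$ rounds. Each round greedily builds a base $B$ of elements with large expected marginals $\E[f(u\mid\RSet(x))]$, and adds $\delta\one_B$ to $x$. The difficulty is in estimating these marginals. A single sample can be as large as $f(\{u\})$, so a small number of samples leaves an additive error proportional to $f(\{u\})$. Summed over a base, the values $f(\{u\})$ can reach $k\cdot f(OPT)$. This is why~\cite{BV14} takes more than $k$ samples per estimate.

We make two changes. First, each element added to $B$ also joins a set $T$ with probability $\delta$, and we sample $f(u\mid T\cup\RSet(x))$. The additive error is now $\delta^2f(u\mid T)$. Over the elements of $B$, the marginals $f(u\mid T)$ sum in expectation to at most $f(OPT)/\delta$, because a $\delta$ fraction of them telescopes to at most $f(T)$. Including $T$ in the samples does little harm, since it holds only a $\delta$ fraction of $B$.

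This does not control the errors on the elements of $OPT$, which might be underestimated and passed over. The second change is to add the error bound $\delta^2f(u\mid T)$ to every estimate. Then no element is significantly underestimated, and additive errors matter only on $B$, where they telescope. The set $T$ is discarded after each round and is never contracted, so it does not restrict later choices.

\subsection{Main Algorithm}

We assume $\ee<1-1/e$, as otherwise the empty set is good enough. Algorithm~\ref{alg:main} uses the parameters
\[
	\ell=\lceil9/\ee\rceil\enspace,\qquad
	\delta=1/\ell\enspace,\qquad
	L=\lceil\ell\ln(n\ell)\rceil\enspace,\qquad
	m=\lceil6\ell^3\ln(2n\ell L)\rceil\enspace.
\]
We call an iteration of its outer loop a \emph{round}, an iteration of its while loop a \emph{pass}, and the number $s$ computed on Line~\ref{ln:score} a \emph{score}. The last term of the score only serves to limit the number of passes.

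\begin{algorithm}[ht]
\caption{\textsf{Optimistic Continuous Greedy}$(f,\MM,\ee)$} \label{alg:main}
\DontPrintSemicolon
Let $x\gets0$.\;
\For{$t=1$ \KwTo $\ell$}{
	Let $B\gets\varnothing$, $T\gets\varnothing$, $U\gets\NN$ and $w\gets W$.\;
	\While{$U\neq\varnothing$}{
		Update $w\gets(1-\delta)w$.\;
		\ForEach{$u\in U$}{
			Draw fresh independent copies $R_1,\dots,R_m$ of $\RSet(x)$.\;
			Let $s\gets\frac1m\sum_{j=1}^mf(u\mid T\cup R_j)+\delta^2f(u\mid T)+\delta W/n$.\label{ln:score}\;
			\If{$s\ge w$}{
				Remove $u$ from $U$.\;
				\If{$B+u\in\II$}{
					Add $u$ to $B$, and increase $x_u$ by $\delta$.\;
					With probability $\delta$, add $u$ to $T$.\label{ln:coin}\;
				}
			}
		}
	}
	Let $B_t\gets B$.\;
}
\Return{the set obtained from $B_1,\dots,B_\ell$ by Lemma~\ref{le:rounding}}.\;
\end{algorithm}

\begin{observation} \label{ob:queries}
Every round has at most $L$ passes and produces a base. Algorithm~\ref{alg:main} makes $O(n\ee^{-5}\ln^2(n/\ee))$ value queries and $O((n+k^2)/\ee)$ independence queries.
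\end{observation}
\begin{proof}
Every score is at least $\delta W/n\ge(1-\delta)^LW$, so $U$ is empty after at most $L$ passes. An element leaving $U$ joins $B$ unless this violates independence, so $B$ ends up a maximal independent set.

There are at most $\ell nL$ scores, each costing $2m+2$ value queries. With the $n$ queries needed for $W$, this is $O(n\ell^5\ln^2(n\ell))$. Each element is tested for independence once per round, and rounding takes $O(k^2\ell)$ further tests.
\end{proof}

Let $x^t=\delta\sum_{r=1}^t\one_{B_r}\in[0,1]^\NN$ be the vector $x$ after $t$ rounds. The next lemma is proved in Section~\ref{ssc:round}.

\begin{lemma} \label{le:progress}
For every $1\le t\le\ell$,
\[
	\E[F(x^t)]-\E[F(x^{t-1})]\ge\delta\cdot\big((1-8\delta)f(OPT)-\E[F(x^t)]\big)\enspace.
\]
\end{lemma}

\begin{corollary} \label{co:ratio}
The output $S$ of Algorithm~\ref{alg:main} satisfies $\E[f(S)]\ge(1-1/e-\ee)f(OPT)$.
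\end{corollary}
\begin{proof}
Let $D_t=(1-8\delta)f(OPT)-\E[F(x^t)]$. Lemma~\ref{le:progress} says that $D_t\le D_{t-1}/(1+\delta)$. Since $D_0\le f(OPT)$ and $(1+\delta)^{\ell+1}\ge e$, we get $D_\ell\le(1/e+\delta)f(OPT)$. By Lemma~\ref{le:rounding},
\[
	\E[f(S)]\ge\E[F(x^\ell)]\ge(1-1/e-9\delta)f(OPT)\ge(1-1/e-\ee)f(OPT)\enspace.\qedhere
\]
\end{proof}

Observation~\ref{ob:queries} and Corollary~\ref{co:ratio} together give Theorem~\ref{th:main}.

\subsection{Analysis of a Single Round} \label{ssc:round}

Fix a round $t$. At any moment of this round, the current $T$ and $x$ define
\[
	g(u)=\E_\RSet[f(u\mid T\cup\RSet(x))]
	\qquad\text{and}\qquad
	a(u)=f(u\mid T)\enspace,
\]
where $\E_\RSet$ averages over $\RSet(x)$ alone. Since $T$ and $x$ only grow during the round, $g(u)$ never increases. Let $T^*$ and $g^*$ denote $T$ and $g$ at the end of the round. A score $s$ of an element $u$ is \emph{accurate} if, at the moment it is computed,
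\begin{equation} \label{eq:accurate}
	(1-\delta)g(u)\le s\le(1+\delta)g(u)+2\delta^2a(u)+\delta W/n\enspace.
\end{equation}

\begin{lemma} \label{le:accurate}
With probability at least $1-\delta$, all the scores of the round are accurate.
\end{lemma}
\begin{proof}
Condition on everything that precedes the sampling for one score, and abbreviate $g=g(u)$ and $a=a(u)$. The samples $X_j=f(u\mid T\cup R_j)$ are independent, lie in $[0,a]$ and have mean $g$. If $a=0$, then~\eqref{eq:accurate} is immediate. Otherwise, the variables $(X_j+\delta a)/(2a)$ lie in $[0,1]$ and have mean $(g+\delta a)/(2a)\ge\delta/2$. By Lemma~\ref{le:chernoff}, except with probability $2e^{-m\delta^3/6}\le\delta/(nL)$,
\[
	\Big|\frac1m\sum_{j=1}^mX_j-g\Big|\le\delta g+\delta^2a\enspace,
\]
which implies~\eqref{eq:accurate}. A union bound over the at most $nL$ scores of the round finishes the proof.
\end{proof}

Let $b_1,\dots,b_k$ be the elements of $B_t$ in order of insertion, and let $s_i$ be the score with which $b_i$ was inserted. The next lemma is the usual analysis of a thresholded greedy algorithm.

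\begin{lemma} \label{le:greedy}
If all the scores of the round are accurate, then $\sum_{i=1}^ks_i\ge(1-\delta)^2\sum_{o\in OPT}g^*(o)$.
\end{lemma}
\begin{proof}
Order $OPT$ as $o_1,\dots,o_k$ so that each $o_i$ lies outside $\{b_1,\dots,b_{i-1}\}$ and can be added to this set without violating independence. To do so, choose $o_k,o_{k-1},\dots,o_1$ in turn. When $o_i$ is chosen, $i$ elements of $OPT$ remain, and the augmentation axiom supplies a suitable one.

The element $o_i$ cannot leave $U$ before $b_i$ does, since it would then join $B$ and be one of $b_1,\dots,b_{i-1}$. Let $w_i\le s_i$ be the value of $w$ when $b_i$ is inserted. If this happens in the first pass, then $g^*(o_i)\le W=w_i/(1-\delta)$. Otherwise, $o_i$ received a score below $w_i/(1-\delta)$ in the previous pass, and this score was at least $(1-\delta)g^*(o_i)$ by~\eqref{eq:accurate}. In both cases $s_i\ge(1-\delta)^2g^*(o_i)$. Now sum over $i$.
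\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:progress}]
Let $g_i$ and $a_i$ be the values of $g(b_i)$ and $a(b_i)$ just before $b_i$ is inserted, and put
\[
	G=\sum_{i=1}^kg_i\enspace,\qquad
	A=\sum_{i=1}^ka_i\enspace,\qquad
	Z=\sum_{i\,:\,b_i\in T^*}g_i\enspace.
\]
Inserting $b_i$ raises $F(x)$ by $\delta\,\partial_{b_i}F(x)=\delta\,\E_\RSet[f(b_i\mid\RSet(x)-b_i)]\ge\delta g_i$. Hence,
\begin{equation} \label{eq:gain}
	F(x^t)-F(x^{t-1})\ge\delta G\enspace,
\end{equation}
and it remains to bound $\E[G]$ from below.

Both $g_i$ and $a_i$ are determined before the coin of $b_i$ is tossed on Line~\ref{ln:coin}. Therefore,
\begin{equation} \label{eq:coins}
	\E[Z]=\delta\,\E[G]
	\qquad\text{and}\qquad
	\delta\,\E[A]=\E\Big[\sum_{i\,:\,b_i\in T^*}a_i\Big]=\E[f(T^*)-f(\varnothing)]\le f(OPT)\enspace,
\end{equation}
where the last sum telescopes, and the inequality holds because $T^*\subseteq B_t$ is independent.

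Next, add the elements of $T^*$ to $\RSet(x^t)$ in order of insertion. By submodularity, adding $b_i$ raises the expected value of the set by at most $g_i$. Thus, $\E_\RSet[f(T^*\cup\RSet(x^t))]\le F(x^t)+Z$, and by submodularity and monotonicity,
\[
	\sum_{o\in OPT}g^*(o)\ge f(OPT)-\E_\RSet[f(T^*\cup\RSet(x^t))]\ge f(OPT)-F(x^t)-Z\enspace.
\]
When all the scores are accurate, we combine this with Lemma~\ref{le:greedy} and the upper bound in~\eqref{eq:accurate}. As $k\le n$ and $F(x^t)+Z\ge0$, the result is
\[
	(1+\delta)G+2\delta^2A+\delta W\ge\sum_{i=1}^ks_i\ge(1-2\delta)f(OPT)-F(x^t)-Z\enspace.
\]
Since $W\le f(OPT)$, Lemma~\ref{le:accurate} shows that the non-negative random variable $(1+\delta)G+2\delta^2A+Z+F(x^t)$ is at least $(1-3\delta)f(OPT)$ with probability at least $1-\delta$. Its expectation is therefore at least $(1-4\delta)f(OPT)$. Substituting~\eqref{eq:coins}, we obtain
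\[
	(1+2\delta)\,\E[G]+\E[F(x^t)]\ge(1-6\delta)f(OPT)\enspace.
\]
Dividing by $1+2\delta$ gives $\E[G]\ge(1-8\delta)f(OPT)-\E[F(x^t)]$. Together with~\eqref{eq:gain}, this proves the lemma.
\end{proof}

\section{Conclusion}

A single run of continuous greedy with optimistic estimates meets both query bounds of~\cite{BFS17} for every $\lambda$, including their dependence on $\ee$ and $\ln n$. The term $k^2/\ee$ is due to rounding alone, and the rounding algorithm of~\cite{KT24} reduces it to $\tilde O_\ee(k^{3/2})$. A rounding algorithm with nearly linear query complexity would let our argument recover the randomized result of~\cite{T26} as well.

\appendix
\section{Proof of Lemma~\ref{le:rounding}} \label{app:rounding}

We recall the argument of~\cite{CVZ10} so that the query count can be checked. Maintain a convex combination $x$ of bases, initially $\frac1\ell\sum_t\one_{B_t}$, and merge two of its bases at a time until only one remains.

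To merge bases $B$ and $B'$ with coefficients $\beta$ and $\beta'$, repeat the following step while $B\neq B'$. Pick $u\in B\setminus B'$. By the symmetric exchange property~\cite[Theorem~39.12]{S03}, there is an element $v\in B'\setminus B$ such that $B-u+v$ and $B'-v+u$ are both bases. Find it using $O(k)$ independence queries. With probability $\beta'/(\beta+\beta')$ replace $B$ by $B-u+v$, and otherwise replace $B'$ by $B'-v+u$.

Each step reduces $|B\setminus B'|$ by one, so the $\ell-1$ merges use $O(k^2\ell)$ queries in total. A step moves $x$ by a multiple of $\one_u-\one_v$ with mean zero. The function $F$ is convex in this direction, since its second derivative there is $-2\,\partial_u\partial_vF\ge0$ by submodularity. Hence, $\E[F(x)]$ never decreases. At the end $x=\one_S$ for a base $S$, and $F(x)=f(S)$. \qed

\end{document}
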